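\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\CSat}{\operatorname{CSat}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\PS}{\mathrm{PSpace}}
\newcommand{\NPp}{\mathrm{NP/poly}}
\newcommand{\rem}{\leq_{\mathrm m}}
\newcommand{\realt}{\leq_{\mathrm{alt}}}
\newcommand{\reps}{\leq_{\mathrm T}^{\PS}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
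\newcommand{\fG}{\mathsf G}
\newcommand{\fJ}{\mathsf J}
\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}

\title{Satisfiability on sums of Kripke frames\\ beyond Noetherian indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapirovsky proved that modal satisfiability on sums of Kripke frames over
Noetherian orders reduces in polynomial space to satisfiability, with the
universal modality, on the summands. We extend this to every MSO-definable
class of index frames of bounded modular width, of any cardinality, and to the
classes of all partial orders and all transitive frames. The reduction can be
taken to be many-one and to run in alternating polynomial time, and this bound
is optimal. For arbitrary indices, with an oracle for them, polynomial space
suffices if the problem for the summands is in $\NPp$, and every class of
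summands outside $\NPp$ gives rise to a counterexample. In particular, sums
preserve membership in $\PS$ if and only if $\PS\subseteq\NPp$.
\end{abstract}

\section{Introduction}

The composition theorems of Feferman and Vaught \cite{FV} and Shelah
\cite{Shelah} recover the theory of a sum from the theories of its index
structure and its summands. We study the computational cost of this recovery
in modal logic.

A \emph{sum} of Kripke frames is formed by replacing each point of an index
frame by a frame, called a summand. We write $\sum_\cI\cF$ for the class of sums
with index in $\cI$ and summands in $\cF$, and $\cF^\forall$ for the class $\cF$
expanded by the universal relation. Sums underlie the semantics of polymodal
provability logic \cite{Bek}, refinements of logics \cite{BR}, and
lexicographic products \cite{Bal}. Their general theory was developed in
\cite{Sh18}; for later work, on local tabularity, see \cite{Sh22}.

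Building on \cite{Sh08,Sh18}, Shapirovsky \cite{Sh20} proved that
$\Sat\sum_\cI\cF$ is polynomial space Turing reducible to $\Sat\cF^\forall$
whenever $\cI$ is a class of Noetherian orders containing all finite trees. If
$\cI$ is closed under finite disjoint unions, the same holds for
$\Sat(\sum_\cI\cF)^\forall$. We know of no stronger transfer theorem for the
complexity of sums. Complexity bounds for large families of frame classes are
known in a setting without summands: for instance, satisfiability on every
class of transitive frames defined by a universal sentence is in
$\mathrm{NExpTime}$ \cite{MO}.

The proof in \cite{Sh20} replaces the index by a finite tree of small height.
This is impossible for indices such as $(\omega,<)$, dense orders, or arbitrary
partial orders. We show that the reduction survives nevertheless. It holds for
every class of index frames of bounded modular width that is definable in
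monadic second-order logic (MSO). The frames may be uncountable, polymodal and
non-transitive. The theorem of \cite{Sh20} follows, as do its analogues for all
partial orders and all transitive frames. Our reduction is also stronger than a
polynomial space Turing reduction, and we prove a matching hardness result.

One would like to drop all assumptions on $\cI$, at the price of an oracle for
$\Sat\cI^\forall$. We prove that this is impossible, already for classes of
finite trees, and we find the exact dividing line: it is whether
$\Sat\cF^\forall$ belongs to $\NPp$. In general an exponential time reduction
exists, and no subexponential space reduction does.

The paper is organized as follows. Section~\ref{s:prel} fixes the notation.
Section~\ref{s:sums} contains the semantic tools. It starts from the
conditional satisfiability of \cite{Sh08,Sh18} and develops a decomposition of
infinite indices. Section~\ref{s:compl} proves the main result,
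Theorem~\ref{t:main}, and its optimality, Theorem~\ref{t:hard}. Arbitrary
indices are treated in Section~\ref{s:arb}, Theorem~\ref{t:arb}.
Section~\ref{s:concl} lists what remains open.

\section{Preliminary definitions}\label{s:prel}

Let $0<A<\omega$. An \emph{$A$-formula} is built from variables using $\bot$,
$\to$ and $\Di_a$, $a<A$; its set of subformulas is $\sub(\vf)$. An
\emph{$A$-frame} is a non-empty set with $A$ binary relations, and a
\emph{subframe} is its restriction to any non-empty subset. Models, truth and
p-morphisms are defined as usual. Classes of frames are assumed non-empty.
$\Sat\cF$ is the set of formulas satisfiable in $\cF$. The class $\cF^\forall$
consists of the $(1+A)$-frames $(W,W\times W,(R_a)_{a<A})$ with
$(W,(R_a)_{a<A})\in\cF$. We write $\exists$ and $\forall$ for the new diamond
and box. Orders are strict, and the root of a tree is its least element.

We use $\rem$ for polynomial time many-one reducibility, and $\reps$ for
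polynomial space Turing reducibility. Space bounds always include the oracle
tape. We write $X\realt Y$ if there are a polynomial $p$ and a polynomial time
function $f$ such that
\[
x\in X\quad\text{iff}\quad
\exists y_1\forall y_2\exists y_3\ldots Qy_{p(|x|)}\;\; f(x,y)\in Y,
\]
where the $y_i$ are bits. When $Y$ and its complement are non-empty, this says
that membership in $X$ is decided by a game between Prover and Refuter, of
polynomial length and with polynomial time rules, in which a play may end with
one query; Prover wins that play iff the query is in $Y$.

Depth-first search shows that $X\realt Y$ implies $X\reps Y$. The converse
fails, since $\realt$ preserves recursive enumerability. It also preserves
$\mathrm{NExpTime}$ (guess a winning strategy and certificates for its queries)
and, by duality, the complements of these two classes.

A \emph{nondeterministic circuit} accepts an input if it outputs $1$ for some
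values of its additional inputs. Its size counts all inputs and gates. $\NPp$
is the class of languages with such circuits of polynomial size.

\section{Sums}\label{s:sums}

Let $\fG=(G,(S_a)_{a<A})$ be a frame, and let $\mathsf F_x$, $x\in G$, be
$A$-frames. The \emph{sum} $\sum_{\fG}\mathsf F_x$ is the disjoint union of the
$\mathsf F_x$ in which, in addition, every point of $\mathsf F_x$ is
$a$-related to every point of $\mathsf F_y$ whenever $x\ne y$ and $xS_ay$.
Loops in $\fG$ play no role, so \emph{an index frame always means a frame with
irreflexive relations}. For a class $\cI$ of unimodal index frames,
$\sum^a_\cI\cF$ is the class of sums in which the relation of the index is used
as $S_a$ and the other $S_b$ are empty.

\subsection{Ties and labellings}

We recall some notions from \cite{Sh18,Sh20}. Fix an $A$-formula $\vf$. A
\emph{condition} is a sequence $\Gamma=(\Gamma(a))_{a<A}$ of subsets of
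$\sub(\vf)$. Truth under $\Gamma$, written $\models_\Gamma$, differs from
ordinary truth in one clause: $\Di_a\psi$ holds at $w$ iff $\psi\in\Gamma(a)$
or $\psi$ holds under $\Gamma$ at an $a$-successor of $w$. The \emph{tie}
$(\vf,\Phi,\Gamma)$ is \emph{satisfiable} in $\cF$ if, in some model on a frame
in $\cF$, $\Phi$ is exactly the set of subformulas of $\vf$ that hold somewhere
under $\Gamma$. The set of such ties is $\CSat\cF$. The condition consisting of
empty sets is denoted by $\varnothing$.

\begin{proposition}[{\cite[Section 4.2]{Sh20}, using \cite{Hem}}]\label{p:ties}
\leavevmode
\begin{enumerate}
\item $\CSat\cF\rem\Sat\cF^\forall$.
\item From a $(1+A)$-formula $\theta$ one can compute in polynomial time an
$A$-formula $\vf$ and a Boolean combination $\beta$ of statements
``$\psi\in\Phi$'', $\psi\in\sub(\vf)$, with the following property. For every
class $\cG$, we have $\theta\in\Sat\cG^\forall$ iff
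$(\vf,\Phi,\varnothing)\in\CSat\cG$ for some $\Phi$ satisfying $\beta$.
\end{enumerate}
\end{proposition}

Until the end of Section~\ref{ss:proof}, $\vf$ and $\cF$ are fixed and
$n=|\sub(\vf)|$. A \emph{state} is a pair $(\Phi,\Gamma)$, where
$\Phi\subseteq\sub(\vf)$ and $\Gamma$ is a condition. It is \emph{admissible} if
$(\vf,\Phi,\Gamma)\in\CSat\cF$. Its \emph{rank} is
\[
\rk(\Phi,\Gamma)=|\Phi|+\sum_{a<A}(n-|\Gamma(a)|)\le (A+1)n.
\]

A non-empty set $M$ in an index frame $\fG$ is a \emph{module} if
$xS_ay\Leftrightarrow x'S_ay$ and $yS_ax\Leftrightarrow yS_ax'$ for all $a$,
all $x,x'\in M$ and all $y\notin M$. So the expressions $MS_ay$ and $MS_aN$
make sense for a point $y\notin M$ and for a module $N$ disjoint from $M$. A
partition into modules represents $\fG$ as the sum of these modules over the
quotient frame.

Given a condition $\Gamma$ and sets $\Phi_x\subseteq\sub(\vf)$, $x\in G$, we
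give each module $M$ the state $\sigma(M)=(\Phi_M,\Gamma_M)$, where
\[
\Phi_M=\bigcup_{x\in M}\Phi_x,\qquad
\Gamma_M(a)=\Gamma(a)\cup\bigcup\{\Phi_y\mid y\notin M,\ MS_ay\}.
\]
The family $(\Phi_x)$ is a \emph{labelling under $\Gamma$} if the states of all
singletons are admissible. In this case we say that $\fG$ \emph{realizes}
$\sigma(G)=(\Phi_G,\Gamma)$. The next lemma is a reformulation of
\cite[Lemma 4.5]{Sh18} and its converse.

\begin{lemma}\label{l:label}
$(\vf,\Phi,\Gamma)\in\CSat\sum_\cI\cF$ iff a frame in $\cI$ realizes
$(\Phi,\Gamma)$.
\end{lemma}
\begin{proof}
Let $\mathsf M$ be a sum of models $\mathsf M_x$. Suppose that either (i) each
$\Phi_x$ is the set of subformulas that hold under $\Gamma$ somewhere in the
$x$-th component of $\mathsf M$, or (ii) each $\Phi_x$ is the set of
subformulas that hold under $\Gamma_{\{x\}}$ somewhere in $\mathsf M_x$. In both
cases, induction on $\chi\in\sub(\vf)$ gives
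\[
\mathsf M,(x,v)\models_\Gamma\chi\quad\text{iff}\quad
\mathsf M_x,v\models_{\Gamma_{\{x\}}}\chi .
\]
Indeed, for $\chi=\Di_a\psi$ the induction hypothesis shows that (i) and (ii)
agree about $\psi$. So $(x,v)$ has a witness in another component iff
$\psi\in\Phi_y$ for some $y$ with $xS_ay$. Case (i) proves ``only if'', and
case (ii) proves ``if''.
\end{proof}

The following facts are immediate from the definitions.

\begin{lemma}\label{l:mod}\leavevmode
\begin{enumerate}
\item If $M$ is a module of a labelled frame, then the restriction of the
labelling to $M$ is a labelling under $\Gamma_M$, and it gives the modules
inside $M$ the same states. In particular, $M$ realizes $\sigma(M)$.
\item If $M\subseteq N$ are modules, then $\Phi_M\subseteq\Phi_N$ and
$\Gamma_M(a)\supseteq\Gamma_N(a)$ for all $a$. Hence
$\rk\sigma(M)\le\rk\sigma(N)$, with equality only if $\sigma(M)=\sigma(N)$.
\item Suppose that $\fG_c$ realizes $(\Phi_c,\Gamma_c)$ for each point $c$ of an
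index frame $\fJ$, and that
$\Gamma_c(a)=\Delta(a)\cup\bigcup_{cS_ad}\Phi_d$ for all $c,a$. Then
$\sum_\fJ\fG_c$ realizes $(\bigcup_c\Phi_c,\Delta)$.
\end{enumerate}
\end{lemma}

\subsection{Regular classes of finite width}

\begin{definition}
Let $k\ge2$. An index frame has \emph{(modular) width at most $k$} if each of
its finite subframes can be built from singletons by repeatedly taking sums
over frames with at most $k$ points. A class has \emph{finite width} if one $k$
serves for all its members.
\end{definition}

\begin{definition}
A \emph{typing} is an isomorphism-invariant map $\tp$ from index frames to a
finite set such that $\tp\sum_\fJ\fG_c=\tp\sum_\fJ\fG'_c$ whenever
$\tp\fG_c=\tp\fG'_c$ for all $c$. A class of index frames is \emph{regular} if,
for some typing, membership in it depends only on the type.
\end{definition}

Every MSO-definable class is regular: take as the type the MSO theory of a
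fixed quantifier depth. This is a standard instance of the composition method
\cite{Shelah}; winning strategies in the Ehrenfeucht--Fra\"\i ss\'e games on
the summands combine into one on the sums. The classes of finite and of
countable frames are regular too, with two types each. Regular classes are
closed under Boolean operations.

We describe decompositions of infinite frames by a ternary relation; compare
\cite{CD,Cou}.

\begin{lemma}\label{l:dec}
If $\fG$ has width at most $k$, then there are modules $[x,y]$, for
$x,y\in G$, such that:
\begin{enumerate}
\item $[x,x]=\{x\}$ and $x,y\in[x,y]$;
\item if $u,v\in[x,y]$, then $[u,v]\subseteq[x,y]$;
\item any two of these modules are disjoint or comparable by inclusion;
\item there are no distinct $x_0,\dots,x_k$ with $x_l\in[x_i,x_j]$ for all $l$
and all $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\fG$ is finite, let $[x,y]$ be the least set containing $x$ and $y$ among
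the domains of the frames formed in the construction of $\fG$. All the
requirements, including that of being a module, are universal sentences about
the relation $z\in[x,y]$. So the general case follows by propositional
compactness.
\end{proof}

We call such a family a \emph{$k$-decomposition} and its members \emph{nodes}.
A node is \emph{proper} if it has more than one point. A non-empty set $C$ is
\emph{convex} if $[x,y]\subseteq C$ for all $x,y\in C$. The nodes containing a
point $x$ form a chain, and a convex set containing $x$ is the union of an
initial segment of this chain. Hence convex sets are modules, and any two of
them are disjoint or comparable.

On a proper node $N$, the relation $[x,y]\ne N$ is an equivalence, because
$[x,z]$ is included in the larger of $[x,y]$ and $[y,z]$. Its classes are the
\emph{parts} of $N$. They are convex, and by (4) there are at most $k$ of them.
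Every convex proper subset of $N$ lies in a single part.

\subsection{Decomposition of labellings}\label{ss:schemes}

Fix $k$ and a typing $\tp$. By Lemma~\ref{l:mod}(2), the state changes at most
$(A+1)n$ times along any chain of modules. We shall treat in one step a whole
family of nodes on which it does not change.

A \emph{scheme} is an index frame $\fG$ with a $k$-decomposition and a
non-empty family $U$ of proper nodes such that every node including a member of
$U$ is in $U$. The relation $[x,y]\notin U$ is an equivalence on $G$, and we
call its classes \emph{cells}. Cells are convex and include no member of $U$.
So a cell that meets $N\in U$ lies in a part of $N$.

A part of $N\in U$ is \emph{inner} if it includes a member of $U$, and
\emph{outer} otherwise. The outer parts are exactly the parts that are cells. A
cell is a part of at most one member of $U$: if $N\subsetneq N'$ are in $U$,
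then the part of $N'$ meeting $N$ includes $N$. A cell that is a part of no
member of $U$ is \emph{loose}.

The \emph{blocks} of the scheme are the members of $U$ and the loose cells. The
\emph{shape} of $N\in U$ is the quotient frame on its parts, in which the outer
parts are coloured by their types and the inner parts are uncoloured. The shape
of a loose cell is a single point, regarded as outer and coloured by the type
of the cell. Up to isomorphism, there are finitely many shapes.

Let $\sigma=(\Phi,\Gamma)$ be a state and $Z$ a set of pairs (type, state). A
\emph{$\sigma$-instance over $Z$} of a shape $K$ is a family of states
$\sigma_j=(\Phi_j,\Gamma_j)$, $j\in K$, such that:
\begin{itemize}
\item $\Gamma_j(a)=\Gamma(a)\cup\bigcup_{jS_al}\Phi_l$ for all $j$ and $a$;
\item $\bigcup_j\Phi_j\subseteq\Phi$, with equality if $|K|>1$;
\item $\sigma_j=\sigma$ if $j$ is inner, and $(t,\sigma_j)\in Z$ if $j$ is
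outer of colour $t$.
\end{itemize}

A scheme can be used in two \emph{modes}. Each mode specifies \emph{target}
states $\tau=(\Phi,\Delta)$, a finite set of \emph{tasks}, and some sets of
blocks called \emph{demands}.

\medskip\noindent\emph{Mode I} applies to every scheme. The target is
$\tau=\sigma$. The tasks are the formulas $\psi\in\Phi$. An instance
\emph{fulfils} $\psi$ if $\psi\in\Phi_j$ for an outer $j$. For each $N\in U$
there is a demand $D_N$, consisting of the blocks included in $N$.

\medskip\noindent\emph{Mode II} applies when $U$ is a chain with a least element
$N_0$ and no greatest element. Then $N_0$ has no inner part, and every other
$N\in U$ has exactly one, namely the part including $N_0$. There are no loose
cells: a point $y\notin N_0$ lies in an outer part of $[x,y]$, where
$x\in N_0$. A target is any $(\Phi,\Delta)$ with $\Delta(a)\subseteq\Gamma(a)$
for all $a$. The tasks are the pairs $(a,\psi)$ with
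$\psi\in\Gamma(a)\setminus\Delta(a)$. An instance \emph{fulfils} $(a,\psi)$ if
$jS_al$ and $\psi\in\Phi_l$ for an inner $j$ and an outer $l$. For each
$N\in U$ there is a demand $D_N=\{N'\in U\mid N'\supsetneq N\}$.

\medskip
A \emph{solution} for $(\sigma,\tau)$ over $Z$ assigns to every block a
$\sigma$-instance of its shape over $Z$, so that in every demand every task is
fulfilled at some block.

Let $Z_0$ consist of the pairs $(t,\sigma)$ where $t$ is the type of the
singleton and $\sigma$ is admissible. Obtain $Z_{i+1}$ by adding to $Z_i$ every
pair $(\tp\fG,\tau)$ such that some scheme on $\fG$ has, in one of the modes
and for some $\sigma$, a solution for $(\sigma,\tau)$ over $Z_i$.

\begin{lemma}\label{l:sound}
If $(t,\tau)\in Z_i$, then some index frame of type $t$ realizes $\tau$.
\end{lemma}
\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Consider a solution over
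$Z_i$ for $\sigma=(\Phi,\Gamma)$ and $\tau=(\Phi,\Delta)$ in a scheme on $\fG$.
It gives each cell $c$ a state $(\Phi_c,\Gamma_c)$, realized by a frame of the
same type as $c$. Substitute these frames for the cells. The resulting frame has
type $\tp\fG$. We check by Lemma~\ref{l:mod}(3) that it realizes $\tau$.

For a union of cells $P$, put $\Phi^*(P)=\bigcup_{c\subseteq P}\Phi_c$; this is
a subset of $\Phi$. We have $\Phi^*(N)=\Phi$ for all $N\in U$. In mode I this is
ensured by the demand $D_N$. In mode II it holds because $N\supseteq N_0$ and
all parts of $N_0$ are outer. Hence $\Phi^*(G)=\Phi$. Moreover, for every part
$P$ of a node $N\in U$, inner or outer, the instance at $N$ assigns to $P$ a
state with first component $\Phi^*(P)$.

Fix a cell $c$ and $a<A$. It remains to show that
\begin{equation}\label{e:cell}
\Gamma_c(a)=\Delta(a)\cup\bigcup\{\Phi_d\mid d\text{ is a cell},\ cS_ad\}.
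\end{equation}
Let $cS_ad$, $x\in c$ and $y\in d$. Then $[x,y]\in U$, and $c,d$ lie in
different parts $P,P'$ of this node. If $P$ is inner, the instance at $[x,y]$
gives it the condition $\Gamma$. Since $PS_aP'$, we then have
\begin{equation}\label{e:inner}
\Phi_d\subseteq\Phi^*(P')\subseteq\Gamma(a).
\end{equation}

If $c$ is loose, then $P$ is inner for every $d$, and we are in mode I. So both
sides of \eqref{e:cell} equal $\Gamma(a)$.

Suppose that $c$ is a part of $N\in U$. Let $E$ and $E'$ be the contributions
to the union in \eqref{e:cell} of the cells inside and outside $N$,
respectively. The instance at $N$ gives $\Gamma_c(a)=\Gamma(a)\cup E$. If $d$
is outside $N$, then $P\supseteq N$ is inner, so $E'\subseteq\Gamma(a)$ by
\eqref{e:inner}. Finally, $\Gamma(a)\setminus\Delta(a)\subseteq E'$: this is
trivial in mode I and is ensured by the demand $D_N$ in mode II. Thus
$\Delta(a)\cup E'=\Gamma(a)$, and \eqref{e:cell} follows.
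\end{proof}

\begin{lemma}\label{l:compl}
If $\fG$ has width at most $k$ and realizes a state $\tau$ of rank less than
$r$, then $(\tp\fG,\tau)\in Z_{2r}$.
\end{lemma}
\begin{proof}
The statement is vacuous for $r=0$. Assume it for $r$, and let $\fG$ realize a
state $\tau=(\Phi,\Delta)$ of rank $r$. Fix a labelling and a
$k$-decomposition. Singletons are covered by $Z_0$, so let $|G|>1$.

Note that if a proper node $N$ has state $\sigma$, then the states of its parts
satisfy the first two requirements on a $\sigma$-instance. By
Lemma~\ref{l:mod}(2), a part that includes a node of state $\sigma$ itself has
state $\sigma$.

\emph{Case 1: no proper node has state $\tau$.} We show that
$(\tp\fG,\tau)\in Z_{2r+1}$. Choose a proper node $N_0$ of maximal rank, and
let $U$ consist of the nodes including $N_0$. They all have the same state
$\sigma$, of rank less than $r$. They form a chain with union $G$. This chain
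has no greatest element, since $G$ has state $\tau$ and so is not a node.
Therefore $\sigma=(\Phi,\Gamma)$ with $\Delta(a)\subseteq\Gamma(a)$ for all
$a$, and mode II applies.

Every cell lies in a member of $U$, so it has rank less than $r$. By the
induction hypothesis, the states of the parts form $\sigma$-instances over
$Z_{2r}$. Let $N\in U$ and let $(a,\psi)$ be a task. Since
$\psi\in\Gamma_N(a)\setminus\Delta(a)$, there is $y\notin N$ with $NS_ay$ and
$\psi\in\Phi_y$. For $x\in N_0$, the node $[x,y]$ belongs to $D_N$, and its
instance fulfils the task. So we have a solution.

\emph{Case 2: the family $U$ of proper nodes of state $\tau$ is non-empty.} By
Lemma~\ref{l:mod}(2), $U$ defines a scheme. We use mode I with $\sigma=\tau$.
A cell $c$ is a singleton, or has rank less than $r$, or falls under Case 1
with the induced labelling and decomposition. In each case
$(\tp c,\sigma(c))\in Z_{2r+1}$. So the states of the parts form
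$\tau$-instances over $Z_{2r+1}$.

Let $c$ be a loose cell, $x\in c$, and let $y\notin c$ satisfy $cS_ay$. The part
$P$ of $[x,y]$ including $c$ is inner, so it has state $\tau$. As $y\notin P$,
we get $\Phi_y\subseteq\Gamma_P(a)=\Delta(a)$. Hence $\Gamma_c=\Delta$, and
$\sigma(c)$ is a $\tau$-instance of the shape of $c$.

Finally, let $N\in U$. Each cell in $N$ is loose or is an outer part of a
member of $U$ included in $N$. Since $\Phi_N=\Phi$, all tasks are fulfilled in
$D_N$. Thus $(\tp\fG,\tau)\in Z_{2r+2}$.
\end{proof}

\section{Complexity}\label{s:compl}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $\cI$ be a regular class of index $A$-frames of finite width; for example,
an MSO-definable class of finite width. Then for every class $\cF$ of
$A$-frames,
\[
\Sat\Big(\sum\nolimits_\cI\cF\Big)^\forall\;\realt\;\Sat\cF^\forall .
\]
In particular, both $\Sat(\sum_\cI\cF)^\forall$ and $\Sat\sum_\cI\cF$ are
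polynomial space Turing reducible to $\Sat\cF^\forall$.
\end{theorem}

The definition of $Z_{i+1}$ quantifies over arbitrarily large schemes. We first
show that only a bounded amount of information about a scheme matters.

\subsection{Profiles of schemes}

Fix a scheme and a mode. Any two demands are disjoint or comparable.

\begin{lemma}\label{l:one}
For every demand $D$, at most one block belongs to all the demands included in
$D$.
\end{lemma}
\begin{proof}
In mode II there is no such block, since $N'\in D_N$ implies
$N'\notin D_{N'}\subseteq D_N$. In mode I, let $D=D_N$, and suppose that
distinct blocks $b,b'$ are included in every member of $U$ inside $N$. If
$b\in U$, then $b$ has no inner part. So $D_b=\{b\}$, whereas $b'\in D_b$. Hence
$b$, and likewise $b'$, is a loose cell. Take $x\in b$ and $y\in b'$. The part
of $[x,y]\subseteq N$ including $b$ is inner. So it includes a member of $U$
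disjoint from $b'$, a contradiction.
\end{proof}

Write $D^\delta$ for the set of blocks of shape $\delta$ in $D$. A demand $D$ is
\emph{stable} if $|E^\delta|=|D^\delta|$ for all shapes $\delta$ and all
demands $E\subseteq D$. Every demand includes a stable one: minimize the finite
tuple of cardinals $(|E^\delta|)_\delta$ lexicographically.

If $D$ is stable and $D^\delta$ is finite, then $D^\delta$ is included in all
demands $E\subseteq D$. By Lemma~\ref{l:one}, at most one block of $D$ has a
shape that occurs finitely often in $D$. We call this block \emph{special}. The
\emph{pattern} of $D$ consists of the set $\Xi$ of shapes that occur infinitely
often in $D$, and of the shape $\delta_0$ of the special block, if there is
one. The \emph{profile} of the scheme in the given mode consists of the set of
shapes of its blocks and the set of patterns of its stable demands. There are
finitely many profiles.

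\begin{lemma}\label{l:profile}
Fix $\sigma$, a target $\tau$, and $Z$. A solution exists iff the following
hold.
\begin{enumerate}
\item Every shape in the profile has an instance.
\item For every pattern $(\Xi,\delta_0)$ in the profile, there is an instance
$e$ of $\delta_0$ such that each task not fulfilled by $e$ is fulfilled by an
instance of a shape in $\Xi$. If $\delta_0$ is absent, then $e$ is omitted and
this is required of all tasks.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency we use the standard disjoint refinement
argument. Let $D$ be a stable demand such that $\kappa=|D^\delta|$ is infinite.
Put $\mathcal L=\{E^\delta\mid E\subseteq D\text{ is a demand}\}$. The members
of $\mathcal L$ have size $\kappa$ and are pairwise disjoint or comparable.

For $b,b'\in D^\delta$, select a member of $\mathcal L$ containing $b$ but not
$b'$, if there is one. Select also the least member containing $b$, if there is
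one. At most $\kappa$ sets are selected, and every $L\in\mathcal L$ includes one
of them. To see this, take $b\in L$. Either $L$ is the least member containing
$b$, or a smaller member contains $b$ and omits some $b'\in L$. In the second
case, the set selected for $b,b'$ is included in $L$.

By transfinite recursion of length at most $\kappa$, choose pairwise distinct
blocks $b(L,q)\in L$ for all selected sets $L$ and all tasks $q$. Assign to
$b(L,q)$ an instance of $\delta$ fulfilling $q$, whenever such an instance
exists. Do this for every $\delta\in\Xi$, and assign $e$ to the special block.
By (2), all tasks are now fulfilled in every demand included in $D$.

Carry this out for every $D$ in a maximal family of pairwise disjoint stable
demands, and give the remaining blocks arbitrary instances, using (1). Any
demand includes a stable one, which meets some $D$ in the family and so is
comparable with it. Hence any demand includes a demand inside some such $D$,
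and we have a solution.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

Choose $k$ and $\tp$ for $\cI$. Let $\Lambda$ be the set of all triples
$(\text{mode},\text{profile},\tp\fG)$ that arise from schemes. This is a finite
set, independent of $\vf$ and $\cF$. We build it into the algorithm, together
with the type of the singleton and the set of types of frames in $\cI$.

Consider the following game with positions $(i,t,\tau)$. At $(0,t,\tau)$, Prover
wins iff $t$ is the type of the singleton and $\tau$ is admissible. By
Proposition~\ref{p:ties}(1), this takes one query to $\Sat\cF^\forall$. At
$(i+1,t,\tau)$, Prover either moves to $(i,t,\tau)$ or starts the following
round.
\begin{enumerate}
\item Prover chooses a triple in $\Lambda$ with last component $t$, and a state
$\sigma$ for which $\tau$ is a target in the chosen mode.
\item Refuter chooses a shape or a pattern from the profile.
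\item For a shape, Prover proposes an instance of it. For a pattern
$(\Xi,\delta_0)$, Prover proposes an instance $e$ of $\delta_0$, if $\delta_0$
is present. Refuter then either keeps $e$ or names a task not fulfilled by it.
In the latter case, Prover proposes an instance of a shape in $\Xi$ that
fulfils this task.
\item The last proposed instance is checked against all requirements except
membership in $Z$; if one fails, Prover loses. Refuter chooses an outer point
$j$ of the shape, and the game moves to $(i,t_j,\sigma_j)$, where $t_j$ is the
colour of $j$.
\end{enumerate}
A player who cannot move loses. By Lemma~\ref{l:profile} and induction on $i$,
Prover wins from $(i,t,\tau)$ iff $(t,\tau)\in Z_i$.

Put $r=(A+1)n+1$. By Lemmas \ref{l:label}, \ref{l:sound} and \ref{l:compl}, and
the regularity of $\cI$,
\[
(\vf,\Phi,\Gamma)\in\CSat\sum\nolimits_\cI\cF\quad\text{iff}\quad
(t,(\Phi,\Gamma))\in Z_{2r}\text{ for the type $t$ of some frame in }\cI.
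\]
The game from $(2r,t,\tau)$ has $O(n)$ rounds of $O(n)$ bits each, and its
rules are checked in polynomial time. Given a $(1+A)$-formula, compute $\vf$
and $\beta$ by Proposition~\ref{p:ties}(2). Let Prover choose a set $\Phi$
satisfying $\beta$ and the type $t$ of a frame in $\cI$, and play from
$(2r,t,(\Phi,\varnothing))$. This is the required reduction. \qed

\subsection{Hardness}

The reducibility $\realt$ in Theorem~\ref{t:main} is optimal, whatever the
complexity of the summands. To show this, we make the boundaries of summands
visible. Put
\[
\cF^+=\{(W,\varnothing,W\times W,(R_a)_{a<A})\mid (W,(R_a)_{a<A})\in\cF\}.
\]
Clearly, $\Sat(\cF^+)^\forall$ and $\Sat\cF^\forall$ are $\rem$-equivalent. The
class $\sum^0_\cI\cF^+$ is the class of lexicographic sums of frames in
$\cF^\forall$, in the sense of \cite{Sh20}. In these sums, $\Di=\Di_0$ follows
the index, and $\Di_1$ ranges over the current summand. We regard a formula of
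$\cF^\forall$ as a formula of the sums by increasing the indices of its
modalities by one. It is then evaluated inside a single summand.

For $y\in\{0,1\}^m$, let $s^y$ be the conjunction of literals that gives the
variables $s_1,\dots,s_m$ the values $y$.

\begin{lemma}\label{l:univ}
Let $f$ be a polynomial time function from pairs of binary words to
$(1+A)$-formulas. From a word $z$ and $m$ in unary, one can compute in
polynomial time a formula $u$ such that, for all $y\in\{0,1\}^m$,
\[
u\wedge s^y\in\Sat\cF^\forall\quad\text{iff}\quad f(z,y)\in\Sat\cF^\forall.
\]
\end{lemma}
\begin{proof}
Let $N$ be a polynomial bound on the number of subformulas of $f(z,y)$. Number
them $\chi_h,\dots,\chi_N=f(z,y)$, with shorter formulas first. An
\emph{instruction} is a formula $r_i\leftrightarrow\bot$,
$r_i\leftrightarrow(r_j\to r_l)$ or $r_i\leftrightarrow\Di_b r_j$, where the
$r$'s are new variables, $j,l<i\le N$ and $b<1+A$. It is \emph{active} for $y$
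if it describes how $\chi_i$ is built. In polynomial time we can construct a
circuit that, on input $y$, tells which instructions are active. Introduce a
variable for each gate, with $s_1,\dots,s_m$ for the inputs and $g_e$ for the
output about the instruction $e$. Let $\gamma$ be the conjunction of the gate
equations, and put
\[
u=r_N\wedge\bigwedge_{j\le m}(\forall s_j\vee\forall\neg s_j)\wedge
\forall\Big(\gamma\wedge\bigwedge_e(g_e\to e)\Big).
\]
If $u\wedge s^y$ holds at a point, then the instructions active for $y$ hold
everywhere. Interpret each $\chi_i$ that is a variable by $r_i$. By induction,
every $\chi_i$ is equivalent to $r_i$, so $f(z,y)$ is satisfied. Conversely,
given a model of $f(z,y)$, interpret $r_i$ by $\chi_i$ and give the gates their
values on the input $y$.
\end{proof}

\begin{theorem}\label{t:hard}
Let $\cI$ be a class of unimodal index frames such that every finite tree is a
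subframe of a frame in $\cI$. If $X\realt\Sat\cF^\forall$, then
$X\rem\Sat\sum^0_\cI\cF^+$. If $\cI$ is also regular and of finite width, then
\[
X\rem\Sat\sum\nolimits^0_\cI\cF^+\quad\text{iff}\quad X\realt\Sat\cF^\forall.
\]
\end{theorem}
\begin{proof}
We adapt Ladner's construction \cite{Lad}. Suppose that $z\in X$ iff
$Q_1y_1\ldots Q_my_m\ f(z,y)\in\Sat\cF^\forall$. Take $u$ from
Lemma~\ref{l:univ} and new variables $q_1,\dots,q_m$. Put $\theta_m=u$, and for
$j<m$ let $\theta_j$ be
\begin{multline*}
\Box(q_{j+1}\to\theta_{j+1})\wedge
\big(\Di(q_{j+1}\wedge s_{j+1})\circ_j\Di(q_{j+1}\wedge\neg s_{j+1})\big)\wedge{}\\
\bigwedge_{i\le j}\big((s_i\to\Box(q_{j+1}\to s_i))\wedge
(\neg s_i\to\Box(q_{j+1}\to\neg s_i))\big),
\end{multline*}
where $\circ_j$ is $\wedge$ if $Q_{j+1}=\forall$, and $\vee$ otherwise. The
formula $\theta_0$ is computable in polynomial time. By downward induction on
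$j$, if $\theta_j$ holds at a point of a sum, then the values of
$s_1,\dots,s_j$ at this point form a winning position for Prover. So the
satisfiability of $\theta_0$ implies $z\in X$.

Conversely, let $z\in X$. Embed the tree of positions of a winning strategy in
a frame in $\cI$. At each position $y$ of length $j$, put a summand with a
distinguished point satisfying $s^y$. For $j=m$, choose the summand, the
valuation and the point so that $u$ holds there as well. Make $q_j$ true exactly
at the distinguished points of the positions of length $j$. Choose the other
summands arbitrarily. By downward induction, $\theta_j$ holds at the
distinguished points of the positions of length $j$.

The last assertion now follows from Theorem~\ref{t:main}.
\end{proof}

\subsection{Examples}

A regular unimodal class remains regular when empty relations are added, and
its width does not change. So Theorem~\ref{t:main} applies to
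$\sum^a_\cI\cF$.

\begin{example}\label{x:lin}
A \emph{forest} is an order in which the predecessors of each point form a
chain. Forests have width at most $2$: a finite forest with more than one point
is a disjoint union of two forests, or is obtained by adding a root to a
forest. Hence the theorem covers every MSO-definable class of forests, and its
subclasses of finite and of countable members. Among these are the classes of
all linear orders, of well-orders, of dense orders and of Dedekind complete
orders, and the single frames $(\omega,<)$, $(\mathbb Z,<)$ and
$(\mathbb Q,<)$. The theorem also covers classes of finite trees with bounded
branching, or with all branches of even length.
\end{example}

\begin{example}\label{x:noeth}
Let $\cI$ be a class of Noetherian orders containing all finite trees. By
\cite[Theorem 5.2]{Sh18}, in the form given in \cite[Section 3.4]{Sh20},
$\sum^a_\cI\cF$ satisfies the same formulas as the class of sums over finite
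trees. If $\cI$ is closed under finite disjoint unions, it satisfies the same
ties as the class of sums over finite forests. So both parts of the main
theorem of \cite{Sh20} follow from Theorem~\ref{t:main} and
Proposition~\ref{p:ties}. (For these indices, the bound $\realt$ can also be
extracted from the algorithm in \cite{Sh20}.)
\end{example}

\begin{example}\label{x:trans}
The conclusion of Theorem~\ref{t:main} holds for sums over all partial orders,
all preorders, and all transitive frames, although these classes have infinite
width.

After loops are deleted, the last two classes become the class $\cI$ of
irreflexive frames whose reflexive closure is a preorder. Let
$\cJ\subseteq\cI$ consist of the frames in which any two distinct predecessors
of a point are related in at least one direction. This class is first-order
definable. It has width at most $2$, by the argument for forests with a least
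cluster in place of the root.

Unravel $\fG\in\cI$ as follows. Take the pairs $(\pi,x)$, where $\pi$ is a
finite increasing sequence of clusters of the preorder and $x$ lies in the last
of them. Let $(\pi,x)$ see $(\pi',x')$ if $\pi'$ properly extends $\pi$, or if
$\pi=\pi'$ and $x\ne x'$. This frame is in $\cJ$, and $(\pi,x)\mapsto x$ is a
p-morphism onto $\fG$. Labellings pull back along surjective p-morphisms, so
$\cI$ and $\cJ$ realize the same states. Now apply Lemma~\ref{l:label} and
Proposition~\ref{p:ties}(2). If $\fG$ is an order, its unravelling is a forest,
which settles the case of partial orders.
\end{example}

\begin{corollary}
Let $\cI$ be as in Theorem~\ref{t:main} or Example~\ref{x:trans}. If
$\Sat\cF^\forall$ is in $\PS$, $\mathrm{ExpTime}$ or $\mathrm{NExpTime}$, then
so is $\Sat(\sum_\cI\cF)^\forall$. If the logic of $\cF^\forall$ is recursively
enumerable, then so is the logic of $(\sum_\cI\cF)^\forall$.
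\end{corollary}

\begin{remark}
Finite width cannot be omitted from Theorem~\ref{t:main}. Let $\cF$ consist of
the irreflexive singleton, and let $\cI$ be the first-order definable class of
frames whose two relations are commuting total functions without fixed points.
Then $\Sat(\sum_\cI\cF)^\forall=\Sat\cI^\forall$ expresses the tiling problem
for $\omega\times\omega$, which is undecidable \cite{Ber}.
\end{remark}

\section{Arbitrary indices}\label{s:arb}

We now make no assumption on $\cI$ and allow an oracle for $\Sat\cI^\forall$.

\begin{theorem}\label{t:arb}
Let $\cF$ be a class of $A$-frames.
\begin{enumerate}
\item For every class $\cI$ of index frames, $\Sat(\sum_\cI\cF)^\forall$ is
decidable in exponential time with oracles $\Sat\cF^\forall$ and
$\Sat\cI^\forall$. If $\Sat\cF^\forall\in\NPp$, it is decidable in polynomial
space with these oracles. If $\Sat\cF^\forall\in\mathrm{NP}$, then
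$\Sat(\sum_\cI\cF)^\forall\rem\Sat\cI^\forall$.
\item If $\Sat\cF^\forall\notin\NPp$, then there is a class $\cI$ of finite
trees such that $\Sat\cI^\forall\reps\Sat\cF^\forall$, but
$\Sat\sum^0_\cI\cF^+\not\reps\Sat\cF^\forall$.
\item For some $\cF$ and some class $\cI$ of finite trees,
$\Sat\sum^0_\cI\cF^+$ is not decidable in space $2^{n^{o(1)}}$ with oracles
$\Sat\cF^\forall$ and $\Sat\cI^\forall$.
\end{enumerate}
\end{theorem}

Thus for the summands $\cF^+$, a polynomial space reduction with the two
oracles exists for all $\cI$ exactly when $\Sat\cF^\forall\in\NPp$. In
particular, regularity cannot be omitted from Theorem~\ref{t:main}, even at the
price of an oracle for the indices. Non-uniform classes play a similar role in
knowledge compilation \cite{CDLS}.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{t:arb}(1)]
Given $\theta$, compute $\vf$ and $\beta$ by Proposition~\ref{p:ties}(2).
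Represent a state $(\Phi,\Gamma)$ by bits $x_\psi$, for $\psi\in\Phi$, and
$y_{a,\psi}$, for $\psi\in\Gamma(a)$. Let $\alpha$ be a Boolean formula in these
and some auxiliary variables such that a state is admissible iff its
representation extends to an assignment satisfying $\alpha$. Obtain $\alpha'$
from $\alpha$ by replacing $y_{a,\psi}$ with $\Di_ax_\psi$. Obtain $\beta'$
from $\beta$ by replacing ``$\psi\in\Phi$'' with $\exists x_\psi$. An index
frame has a valuation making $\alpha'$ true everywhere, with given values of the
$x_\psi$, iff these values form a labelling under $\varnothing$. By
Lemma~\ref{l:label},
\[
\theta\in\Sat\Big(\sum\nolimits_\cI\cF\Big)^\forall\quad\text{iff}\quad
\beta'\wedge\forall\alpha'\in\Sat\cI^\forall .
\]

It remains to find $\alpha$. In exponential time we can list the admissible
states with the oracle and take their disjunction. If
$\Sat\cF^\forall\in\NPp$, the admissible states are recognized by a
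nondeterministic circuit of polynomial size, by Proposition~\ref{p:ties}(1).
Try all circuits in order of size, comparing each with the oracle on all
states. This finds such a circuit in polynomial space, and its gate equations
and output give $\alpha$. If $\Sat\cF^\forall\in\mathrm{NP}$, the Cook--Levin
construction gives $\alpha$ in polynomial time.
\end{proof}

\subsection{Lower bounds}

Let $X$ be the set of words $e10^i$, where $e$ is the binary code of a formula
in $\Sat\cF^\forall$. Then $X$ and $\Sat\cF^\forall$ are $\rem$-equivalent. Put
$X_n=X\cap\{0,1\}^n$; this set is non-empty for large $n$. Let $\mu(n)\geq n$ be
the least size of a nondeterministic circuit for $X_n$. The function $\mu$ is
non-decreasing, because $x\in X$ iff $x0\in X$. By exhaustive search, $\mu(n)$
is computable with oracle $X$ in space polynomial in $\mu(n)$.

Fix a standard enumeration $M_0,M_1,\dots$ of deterministic oracle machines.
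Let $B$ be the set of $n\ge1$ such that $M_e$ with oracle $X$ rejects $1^n$
using at most $\mu(n)$ cells, where $e$ is the exponent of $2$ in $n$.

\begin{lemma}\label{l:diag}
$B$ is decidable with oracle $X$ in space polynomial in $\mu(n)$. If a machine
with oracle $X$ decides $B$, in unary, within a non-decreasing space bound $g$,
then $\mu(n)<g(2n)$ for all large $n$.
\end{lemma}
\begin{proof}
The first claim follows by simulation, with a counter to detect loops. Suppose
that $M_e$ decides $B$. For $n\ge2^{e+1}$, there is $n'$ between $n$ and $2n$
in which $2$ has exponent $e$. On $1^{n'}$ the machine must use more than
$\mu(n')$ cells, since otherwise it would reject iff $n'\in B$. So
$\mu(n)\le\mu(n')<g(2n)$.
\end{proof}

We shall encode $B$ in a class of trees in such a way that the sums reveal it,
while a formula about the trees alone depends on the bit ``$n\in B$'' only if
it is long enough to describe $X_n$.

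For $w\in\{0,1\}^\ell$, $\ell\ge1$, the \emph{comb} $\mathsf C_w$ is the chain
$c_{\ell+1}<\dots<c_1<c_0$ with an extra leaf attached as an immediate successor
of $c_{j+1}$ for each $j$ with $w_j=1$. For a non-empty finite list $\mathbf w$
of words, with repetitions allowed, let $\mathsf T_{\mathbf w}$ be the disjoint
union of their combs with a new root added. Let $\Top(\mathbf w)$ be the set of
the longest words in the list.

For $x\in\{0,1\}^n$, put $\hat x=x_1\bar x_1\ldots x_n\bar x_n$, where
$\bar x_j=1-x_j$. Put
\[
H_n=\{w\in\{0,1\}^{2n}\mid w\ge\hat x\text{ bitwise for some }x\in X_n\},
\qquad H=\bigcup_{n\ge1}H_n .
\]
Note that $\hat x\in H_n$ iff $x\in X_n$, and that no word in $H$ has three
consecutive zeros. A list $\mathbf w$ is \emph{allowed} if
$\Top(\mathbf w)\not\subseteq H$, or $\Top(\mathbf w)=H_n$ for some $n\in B$.
Let $\cI$ consist of the trees $\mathsf T_{\mathbf w}$ for all allowed lists.

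\begin{lemma}\label{l:reveal}
The set $B$, in unary, is $\rem$-reducible to $\Sat\sum^0_\cI\cF^+$.
\end{lemma}
\begin{proof}
The \emph{depth} of a point of a finite tree is the size of a longest chain
strictly above it. In a sum, the formula
$d_j=\Di^j\top\wedge\neg\Di^{j+1}\top$ holds exactly on the summands at points
of depth $j$. Write $\Di^+\chi$ for $\chi\vee\Di\chi$, and put
\[
\lambda_j=\Di^+\big(d_{j+1}\wedge\Di(p_j\wedge\Box\bot)\wedge\Box\Box\neg p_j\big).
\]
If $\lambda_j$ holds in the summand at the root of $\mathsf C_w$, then $c_{j+1}$
has a leaf as an immediate successor, so $w_j=1$. Conversely, if $w_j=1$ and,
within this comb, $p_j$ is true exactly on the summand at that leaf, then
$\lambda_j$ holds throughout the summand at the root of the comb.

By Lemma~\ref{l:univ}, we can compute a formula $u_n$ such that
$u_n\wedge s^x\in\Sat\cF^\forall$ iff $x\in X_n$. We may assume that $q$ and the
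$p_j$ do not occur in it. Let $\vf_n$ be
\begin{multline*}
d_{2n+2}\wedge\Di(d_{2n+1}\wedge\Box_1q)\wedge\Di(d_{2n+1}\wedge\Box_1\neg q)
\wedge{}\\
\Box\Big(d_{2n+1}\to\Di_1\Big(u_n\wedge\bigwedge_{j\le n}
\big((s_j\to\lambda_{2j-1})\wedge(\neg s_j\to\lambda_{2j})\big)\Big)\Big).
\end{multline*}

Suppose that $\vf_n$ holds at a point of a sum over $\mathsf T_{\mathbf w}$,
where $\mathbf w$ is allowed. This point sees two different summands of depth
$2n+1$. A comb has at most one point of each positive depth, so the point lies
in the summand at the root of $\mathsf T_{\mathbf w}$. By the first conjunct,
the longest words have length $2n$. By the last conjunct, they all lie in
$H_n$. Since $\mathbf w$ is allowed, $n\in B$.

Conversely, let $n\in B$ and $X_n\ne\varnothing$. List every word of $H_n$
twice; this list is allowed. At the root of each comb $\mathsf C_w$, put a model
satisfying $u_n\wedge s^x$, where $x\in X_n$ and $\hat x\le w$. Choose the other
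summands arbitrarily, interpret the $p_j$ as above, and make $q$ true exactly
on the summand at the root of one comb. Then $\vf_n$ holds at the root of the
tree. The finitely many $n$ with $X_n=\varnothing$ are handled by a table.
\end{proof}

\begin{lemma}\label{l:hide}
$\Sat\cI^\forall\reps X$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:ties}(2), it suffices to decide whether a unimodal tie
$(\psi,\Psi,\varnothing)$ is satisfiable in $\cI$. Let $m=|\sub(\psi)|$. The
subformulas true at the root of a tree are determined by the valuation there and
by the set $\Psi'$ of subformulas true somewhere else. We try all choices of
these data that produce $\Psi$, so we may fix $\Psi'$.

Let $Y$ be the set of words $w$ such that $\mathsf C_w$ has a valuation in
which every subformula true somewhere belongs to $\Psi'$. For $\chi\in\Psi'$,
let $Y_\chi$ be the set of words having such a valuation in which $\chi$ is true
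somewhere. Membership in $Y$ and in $Y_\chi$ is an $\mathrm{NP}$ property of
$\psi,\Psi',\chi,w$. Repeating a word does not affect whether a list is allowed.
So we must decide whether some allowed list of words from $Y$ meets every
$Y_\chi$.

A comb with a valuation can be guessed point by point, starting from $c_0$,
while storing only the set of subformulas true so far. By Savitch's theorem, we
can therefore test in polynomial space whether $Y_\chi\ne\varnothing$, and
whether $Y$ contains a word of length greater than $m$.

Suppose that $Y$ contains a word of length $\ell>m$, and fix a suitable
valuation on its comb. The sets of subformulas true somewhere strictly above
$c_1,\dots,c_{\ell+1}$ form an increasing sequence. So they coincide for some
$c_j$ and $c_{j+1}$. Insert any number of points between $c_{j+1}$ and $c_j$,
with the valuation of $c_j$ and without extra leaves. The new points satisfy
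the same subformulas as $c_j$, and truth at the old points is unchanged. This
inserts a run of zeros into the word, so $Y\setminus H$ contains arbitrarily
long words. Any list becomes allowed when a sufficiently long such word is
added. In this case, the answer is positive iff all $Y_\chi$ are non-empty.

Otherwise, all words in $Y$ have length at most $m$. Put
$Y^\ell=Y\cap\{0,1\}^\ell$. An allowed list from $Y$ stays allowed when we add
all words of $Y$ that are no longer than its longest words. So the answer is
positive iff there is $\ell\le m$ with $Y^\ell\neq\varnothing$ such that
$\bigcup_{i\le\ell}Y^i$ meets every $Y_\chi$, and
\[
Y^\ell\not\subseteq H,\qquad\text{or}\qquad
\ell=2n,\quad Y^{\ell}=H_n\quad\text{and}\quad n\in B.
\]
Everything here except $n\in B$ can be checked in polynomial space with oracle
$X$. We need to test $n\in B$ only after finding that $Y^{2n}=H_n$. But then
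$x\in X_n$ iff $\hat x\in Y$, which gives a nondeterministic circuit for $X_n$
of size bounded by a fixed polynomial in the length of $\psi$. So $\mu(n)$ obeys
this bound, and by Lemma~\ref{l:diag} the test takes polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arb}(2) and (3)]
(2) We have $\Sat\cI^\forall\reps\Sat\cF^\forall$ by Lemma~\ref{l:hide}. If
also $\Sat\sum^0_\cI\cF^+\reps\Sat\cF^\forall$, then $B$ is decidable in
polynomial space with oracle $X$, by Lemma~\ref{l:reveal}. By
Lemma~\ref{l:diag}, $\mu$ is polynomially bounded, so
$\Sat\cF^\forall\in\NPp$.

(3) By counting, there is a language $L$ of non-empty words such that, for
large $n$, $L\cap\{0,1\}^n$ has no nondeterministic circuit of size $2^{n/2}$.
Let $\cF=\{\mathsf C_{\hat y}\mid y\in L\}$. A word $y$ of length $n$ is in $L$
iff
\[
\forall\Box^{2n+2}\bot\wedge d_{2n+1}\wedge\bigwedge\{\lambda_j\mid\hat y_j=1\}
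\]
is satisfiable in $\cF^\forall$. So $L\rem X$. By padding and the monotonicity
of $\mu$, there is $\varepsilon>0$ with $\mu(n)\ge2^{n^\varepsilon}$ for large
$n$. Take the class $\cI$ constructed above. Suppose that
$\Sat\sum^0_\cI\cF^+$ is decidable in space $2^{n^{o(1)}}$ with the two
oracles. By Lemmas \ref{l:reveal} and \ref{l:hide}, $B$ is then decidable in
space $2^{n^{o(1)}}$ with oracle $X$. This contradicts Lemma~\ref{l:diag}.
\end{proof}

\begin{corollary}\label{c:iff}
The following are equivalent.
\begin{enumerate}
\item For all finite alphabets and all $\cI$ and $\cF$, if $\Sat\cI^\forall$ and
$\Sat\cF^\forall$ are in $\PS$, then so is $\Sat(\sum_\cI\cF)^\forall$.
\item $\PS\subseteq\NPp$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{t:arb}(1) shows that (2) implies (1). Let $\cF$ be the class of
preorders. Then $\Sat\cF^\forall$ is $\PS$-complete \cite{Lad,Hem}. If (2)
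fails, this problem is not in $\NPp$. Theorem~\ref{t:arb}(2) then gives a
counterexample to (1) with summands $\cF^+$ and finite trees as indices.
\end{proof}

In particular, statement (1) fails unless the polynomial hierarchy collapses
\cite{Yap}.

\section{Conclusion}\label{s:concl}

The polynomial space reduction from sums to summands does not depend on the
indices being Noetherian, or even ordered: regularity and finite width suffice.
For unrestricted indices it is governed by the nondeterministic circuit
complexity of the summands. The following questions are not settled here.

\begin{itemize}
\item \emph{Thin indices.} Theorem~\ref{t:hard} gives the exact bound when the
indices include all finite trees as subframes. Does a nondeterministic
polynomial time reduction exist for every other regular class of forests? For
linear indices, a stronger reduction is anticipated in \cite{Sh20}.

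\item \emph{Effectivity.} Our algorithm depends on $\cI$ through a finite table,
whose existence is proved non-constructively. For which families of MSO
sentences can a reduction be computed from the sentence?

\item \emph{A criterion for indices.} Theorem~\ref{t:arb} is a criterion in
terms of the summands. We have no corresponding description of all classes
$\cI$ for which the polynomial space reduction holds for every $\cF$.
\end{itemize}

\end{document}
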